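\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\RR{{\mathfrak R}}
\def\OC{{\mathcal O}}
\def\LL{{\mathcal L}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\Lie{\mathrm{Lie}}
\def\Der{\mathrm{Der}}
\def\fix{\mathrm{fix}}
\def\tr{\mathrm{tr}}
\def\Nrd{\mathrm{Nrd}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\def\PSL{\mathrm{PSL}}
\def\PSU{\mathrm{PSU}}
\def\PGL{\mathrm{PGL}}
\def\AGL{\mathrm{AGL}}
\def\PGaL{\mathrm{P}\Gamma\mathrm{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Superelliptic jacobians and doubly transitive groups]
{Superelliptic jacobians and doubly transitive Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

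\begin{document}

\begin{abstract}
Let $q>2$ be a prime power, $K$ a field of characteristic zero containing the $q$th roots of unity, and $f(x)\in K[x]$ a polynomial of degree $n\ge 4$, not divisible by $q$, with doubly transitive Galois group $G$. Let $J^{(f,q)}$ be the new part of the jacobian of $y^q=f(x)$. Outside an explicit class of affine groups, we prove that $J^{(f,q)}$ is absolutely simple, and that its endomorphism ring is $\Z[\zeta_q]$ as soon as $G$ is generated by derangements. In particular, the ring is $\Z[\zeta_q]$ for every non-affine $G$ other than $\PGaL_2(8)$ of degree $28$. We also treat odd $q$ dividing $n$. Examples show that none of the group-theoretic hypotheses can be omitted and that the exception in degree $28$ does occur.

2020 Math. Subj. Class: Primary 14H40; Secondary 14K05, 11G10, 20B20
\end{abstract}

\maketitle

\section{Definitions and statements}
\label{one}

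We fix a field $K$ of characteristic zero, with algebraic closure $K_a$ and absolute Galois group $\Gal(K)$. For an abelian variety $X$ over $K$, the ring of its $K_a$-endomorphisms is denoted by $\End(X)$, and $\End^0(X)=\End(X)\otimes\Q$.

Let $q>2$ be a power of a prime $p$. Let $f(x)\in K[x]$ be a separable polynomial of degree $n\ge 4$. We regard its Galois group $\Gal(f)=\Gal(f/K)$ as a group of permutations of the set $\RR_f$ of its roots. Let $C_{f,q}$ be the smooth projective curve with affine equation $y^q=f(x)$, and $J(C_{f,q})$ its jacobian. Our object is the identity component $J^{(f,q)}$ of the kernel of $J(C_{f,q})\to J(C_{f,q/p})$; for $q=p$ it is the whole jacobian $J(C_{f,p})$. If $\zeta\in K_a$ is a primitive $q$th root of unity, the automorphism $\delta_q:(x,y)\mapsto(x,\zeta y)$ defines an embedding
$$\Z[\zeta_q]\hookrightarrow\End(J^{(f,q)}),\qquad \zeta_q\mapsto\delta_q.$$
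The problem is to decide from $\Gal(f)$ whether this embedding is onto.

It is onto if $n\ge5$ and $\Gal(f)=\mathbf S_n$ or $\mathbf A_n$, by work of Zarhin \cite{ZarhinCamb,ZarhinM,ZarhinCS} and Xue \cite{Xue}. For a general doubly transitive group, $q=p\nmid n$ and $\zeta\in K$, Zarhin \cite[Theorem 1.1]{ZarhinMZ} proved the same under two assumptions: the group has no proper normal subgroup of index dividing $n-1$, and either $p\nmid n-1$ or $n=p+1$. In the remaining case $p\mid n-1$ he showed that the jacobian is isogenous to a power of a simple abelian variety, provided that the group has no proper subgroup of index dividing $(n-1)/p$. Prime powers are treated in \cite[Theorem 5.2]{ZarhinMZ} and \cite{ZarhinG}. More recently \cite{ZarhinCS}, he handled a list of simple groups by means of their representations modulo $p$. That method leaves out certain primes: for instance $p\le 7$ for the Higman--Sims group, $p=3,5,11$ for $\mathrm{Co}_3$, and the defining characteristic for the Ree groups and for most of the groups $\PSL_a(s)$.

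Here we remove the arithmetic assumption on $p$ and weaken the assumption on the group. For $q\nmid n$ put
\begin{equation}\label{dnq}
d(n,q)=\begin{cases}(n-1)/q&\text{if } n\equiv1\pmod q,\\
2&\text{if } p=2 \text{ and } n\equiv q-1\pmod{2q},\\
1&\text{otherwise.}\end{cases}
\end{equation}
A doubly transitive group $G$ of degree $n$ is {\sl affine} if $G=T\rtimes G_0$, where $T$ is a regular elementary abelian normal subgroup and $G_0$ is a point stabilizer.

\begin{defn}
We call $G$ {\sl $q$-split} if it is affine and the $n-1$ nontrivial characters of $T$ admit a $G$-invariant partition into $t$ blocks, where $t>1$ divides $d(n,q)$.
\end{defn}

Thus $G$ can be $q$-split only if $n$ is a prime power and $d(n,q)>1$. A {\sl derangement} is a permutation without fixed points. Let $\Der(G)$ be the normal subgroup generated by the derangements in $G$. It is transitive, contains every element with at least two fixed points, and has index dividing $n-1$ (Zantema; Bailey, Cameron, Giudici and Royle \cite[Sect. 1]{BCGR}). We can now state our main result.

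\begin{thm}\label{main}
Suppose that $\zeta\in K$, that $q$ does not divide $n$, and that $G=\Gal(f)$ is doubly transitive and not $q$-split. Then:
\begin{itemize}
\item[(i)] $J^{(f,q)}$ is absolutely simple. The algebra $\End^0(J^{(f,q)})$ is a Galois field extension of $\Q(\zeta_q)$, whose Galois group is a quotient of $G/\Der(G)$.
\item[(ii)] If $G$ is generated by derangements then
$$\End^0(J^{(f,q)})=\Q(\zeta_q),\qquad \End(J^{(f,q)})=\Z[\zeta_q].$$
This applies to every non-affine $G$, except for $\PGaL_2(8)$ with $n=28$.
\end{itemize}
\end{thm}

\begin{rem}
After enlarging $K$, one may apply the theorem to any doubly transitive subgroup of $\Gal(f)$. A group with no proper subgroup of index dividing $d(n,q)$ is not $q$-split. A group with no proper normal subgroup of index dividing $n-1$ is generated by derangements. Hence Theorem \ref{main} contains Theorems 1.1 and 5.2 of \cite{ZarhinMZ}, and in part (i) of those theorems it gives a simple abelian variety instead of a power of one.
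\end{rem}

When $q$ divides $n$ we have the following counterpart.

\begin{thm}\label{divides}
Suppose that $\zeta\in K$, that $q$ is odd and divides $n$, and that $G=\Gal(f)$ is doubly transitive. Then $\End(J^{(f,q)})=\Z[\zeta_q]$, except possibly when
\begin{itemize}
\item[(a)] $G=T\rtimes G_0$ is affine and $G_0$ preserves a nonzero alternating $\F_p$-bilinear form on $T$, or
\item[(b)] $n=s^3+1$, the socle of $G$ is $\PSU_3(s)$, and $p$ divides $s+1$.
\end{itemize}
\end{thm}

In the first corollary $K$ need not contain $\zeta$.

\begin{cor}\label{simple}
We have $\End(J^{(f,q)})=\Z[\zeta_q]$ in each of the following cases.
\begin{itemize}
\item[(i)] $q\nmid n$ and $\Gal(f)$ contains a doubly transitive simple non-abelian group.
\item[(ii)] $q$ is odd, and $f$ is irreducible of prime degree and not solvable by radicals.
\end{itemize}
\end{cor}

\begin{proof}
In case (i), enlarge $K$ so that $\Gal(f)$ is that simple group. Adjoining $\zeta$ does not change it, and Theorem \ref{main} applies. In case (ii), $\Gal(f)$ is doubly transitive and non-affine by Burnside's theorem, so its socle is simple and doubly transitive (see Section \ref{proofm}). We argue in the same way, using Theorem \ref{divides} if $q=n$.
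\end{proof}

\begin{cor}\label{classical}
Suppose that $\zeta\in K$ and $n=s^a$, where $s$ is a prime power and $a\ge2$. Suppose that $\Gal(f)$ contains $\F_s^a\rtimes\SL_a(s)$ or, for even $a$, $\F_s^a\rtimes\Sp_a(s)$, in the natural action. If $q$ divides neither $n$ nor $s-1$ then $\End(J^{(f,q)})=\Z[\zeta_q]$.
\end{cor}

\begin{proof}
Both groups are generated by translations and transvections, hence by derangements. The characters of $\F_s^a$ form the dual space, on which the linear part again acts as $\SL_a(s)$ or $\Sp_a(s)$. Let $B$ be a block of nonzero vectors containing two independent vectors $v,w$. We claim that $B$ contains every vector outside $\F_sv$. It then contains more than half of the nonzero vectors, and so all of them.

For $\SL_a(s)$ with $a\ge3$ the claim is clear. For $\Sp_a(s)$, which includes $\SL_2(s)$, we use Witt's theorem. If $(v,w)=0$ then $B\supset v^\perp\setminus\F_sv$, so after changing $v,w$ we may assume that $(v,w)=c\neq0$. Then $B$ contains every $x$ with $(v,x)=c$, and every $y$ with $(y,x)=c$ for such an $x$. This proves the claim.

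So a proper block lies in a line, its size divides $s-1$, and the number $t$ of blocks is at least $3$. By \eqref{dnq}, $t\mid d(n,q)$ would force $q\mid s-1$. The group is therefore not $q$-split.
\end{proof}

One would like double transitivity alone to imply that $\End(J^{(f,q)})=\Z[\zeta_q]$, or at least that $J^{(f,q)}$ is simple. Both statements are false. Case (a) below is the familiar example of a binomial.

\begin{thm}\label{sharp}
In each of the following cases there exist a field $K\ni\zeta$ and a polynomial $f$ with doubly transitive Galois group $G$ and with the stated property.
\begin{itemize}
\item[(a)] $n\ge5$ is a prime, $p\ne n$, $G=\AGL_1(n)$, and $\End(J^{(f,q)})\ne\Z[\zeta_q]$.
\item[(b)] $q=3$, $n=28$, $G=\PGaL_2(8)$, and $\End^0(J(C_{f,3}))$ is a cubic extension of $\Q(\zeta_3)$.
\item[(c)] $q=3$, $n=\ell^2$ for any prime $\ell\equiv5\pmod 6$, $G=\AGL_1(\ell^2)$, and $\End^0(J(C_{f,3}))$ is not a simple algebra.
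\item[(d)] $q=4$, $n=25$, $G$ is generated by derangements, and $J^{(f,4)}$ is not absolutely simple.
\item[(e)] $q=3$, $n=9$, $G=\F_3^2\rtimes\SL_2(3)$, and $J(C_{f,3})$ is not absolutely simple.
\end{itemize}
\end{thm}

By (b) and (d), neither the hypothesis on derangements nor the hypothesis that $G$ is not $q$-split can be omitted from Theorem \ref{main}(ii). By (e), exception (a) cannot be omitted from Theorem \ref{divides}. We do not decide, for each of the excluded groups, which polynomials have extra endomorphisms, and we do not treat even $q$ dividing $n$. (The unitary groups are listed in \cite[Sect. 1]{ZarhinCS} without a restriction on $p$; we make no assertion in case (b) of Theorem \ref{divides}.)

Section \ref{abmult} describes the centralizer of a field of endomorphisms, following \cite{ZarhinMZ}. Section \ref{super} contains the main new arguments. They take place in the $p$-adic Tate module rather than in its reduction modulo $p$, and they use the fact that the endomorphism algebra is defined over $\Q(\zeta_q)$. In Section \ref{proofm} we deduce Theorem \ref{main}, using the classification of doubly transitive groups. Theorems \ref{divides} and \ref{sharp} are proved in Section \ref{compl}.

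\section{Abelian varieties with multiplications}
\label{abmult}

Let $E$ be a finite Galois extension of $\Q$ that embeds in $K$. Let $X$ be an abelian variety over $K$ and $E\subset\End^0(X)$ a unital embedding defined over $K$. For an embedding $\tau:E\hookrightarrow K$, let $\Lie(X)_\tau$ be the subspace of the $K_a$-vector space $\Lie(X)$ on which $E$ acts through $\tau$, and let $n_\tau$ be its dimension. Let $D$ be the centralizer of $E$ in $\End^0(X)$. It is a semisimple $E$-algebra on which $\Gal(K)$ acts $E$-linearly through a finite quotient. Write $D=D_1\times\dots\times D_t$ with $D_j$ simple, and let $Z=Z_1\times\dots\times Z_t$ be its center.

Parts (i) and (ii) of the next statement are essentially in \cite[Sect. 3]{ZarhinMZ}, and (iii) extends \cite[Theorem 2.3]{ZarhinCamb}.

\begin{thm}\label{structure}
Suppose that $D^{\Gal(K)}=E$. Then:
\begin{itemize}
\item[(i)] $\Gal(K)$ permutes the $D_j$ transitively. Each $Z_j/E$ is Galois, and the stabilizer of $D_j$ maps onto $\Gal(Z_j/E)$. In particular, the integers $e=[Z_j:E]$ and $m=\sqrt{[D_j:Z_j]}$ do not depend on $j$.
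\item[(ii)] $tm$ divides every $n_\tau$.
\item[(iii)] If no $h\ne1$ in $\Gal(E/\Q)$ satisfies $n_{\tau h}=n_\tau$ for all $\tau$, then $D=\End^0(X)$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\epsilon_j$ be the identity element of $D_j$. The sum of the $\epsilon_j$ over a Galois orbit is a nonzero idempotent of $E$, so there is only one orbit. The invariants of the stabilizer of $D_j$ in $Z_j$ are then identified with $Z^{\Gal(K)}=E$. This gives (i).

Since $\tau(E)\subset K$, the group $\Gal(K)$ acts semilinearly on $\Lie(X)_\tau$, and it permutes the subspaces $\epsilon_j\Lie(X)_\tau$ transitively. So each has dimension $n_\tau/t$. Each is also a module over $D_j\otimes_{E,\tau}K_a\cong\mathrm M_m(K_a)^e$. This gives (ii).

For (iii), write $\End^0(X)\otimes_\Q K_a=\prod_z\End(U_z)$, where $z$ runs over the homomorphisms from the center of $\End^0(X)$ to $K_a$. Let $a_z$ be the multiplicity of $U_z$ in $\Lie(X)$, and $U_z=\bigoplus_\tau U_{z,\tau}$ the decomposition into eigenspaces of $E$. Then
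$$D\otimes_\Q K_a=\prod_{(z,\tau)\in\Sigma}\End(U_{z,\tau}),\qquad\Sigma=\{(z,\tau)\mid U_{z,\tau}\ne0\}.$$
All these $U_{z,\tau}$ have dimension $m$. The orbits $\Sigma_1,\dots,\Sigma_t$ of $\Aut(K_a)$ on $\Sigma$ correspond to $D_1,\dots,D_t$, and for all $j$ and $\tau$
\begin{equation}\label{orbit}
n_\tau/t=\dim\epsilon_j\Lie(X)_\tau=m\sum_{z:\,(z,\tau)\in\Sigma_j}a_z.
\end{equation}
Suppose that $(z_0,\tau_0)\in\Sigma_j$ and $(z_0,\tau_0h)\in\Sigma_{j'}$. The map $(z,\tau)\mapsto(z,\tau h)$ commutes with $\Aut(K_a)$, so it carries $\Sigma_j$ onto $\Sigma_{j'}$. By \eqref{orbit}, $n_{\tau h}=n_\tau$ for all $\tau$, whence $h=1$. Thus $E$ acts on every $U_z$ by scalars, i.e., $E$ is central in $\End^0(X)$.
\end{proof}

\section{Superelliptic jacobians}
\label{super}

From now on $\zeta\in K$, the group $G=\Gal(f)$ is doubly transitive, $X=J^{(f,q)}$ and $E=\Q(\zeta_q)$. Let $I$ be the set of integers $0<i<q$ prime to $p$. The forms $x^{j-1}dx/y^i$ with $i\in I$ and $0<j<ni/q$ give a basis of the differentials of the first kind on $X$ (see \cite{ZarhinM,Xue}). So the embedding $\zeta_q\mapsto\zeta^{-i}$ has multiplicity
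$$n_i=\lceil ni/q\rceil-1.$$
Versions of the following lemma appear in \cite{ZarhinMZ,ZarhinG,Xue}.

\begin{lem}\label{mult}
\begin{itemize}
\item[(i)] The greatest common divisor of the $n_i$, $i\in I$, is $d(n,q)$ if $q\nmid n$. It is $1$ if $q$ is odd and divides $n$.
\item[(ii)] The function $i\mapsto n_i$ on $I=(\Z/q\Z)^*$ is not invariant under multiplication by any $h\ne1$.
\end{itemize}
\end{lem}

\begin{proof}
Consecutive elements of $I$ differ by at most $2$.

(i) Write $n=kq+c$ with $0\le c<q$. If $c=0$ and $q$ is odd, then $n_1=k-1$ and $n_2=2k-1$ are coprime. If $c>0$, we need the gcd of $k$ and of the nondecreasing sequence $[ci/q]$, which runs from $0$ to $c-1$. For $c=1$ it is $k$. For $1<c\le q/2$ the steps of the sequence are at most $1$, so the value $1$ occurs. For $c>q/2$ and odd $p$, the value $1$ occurs at $i=2$. For $c>q/2$ and $p=2$ there are $q/2-1$ steps, each equal to $1$ or $2$. They all equal $2$ exactly when $c=q-1$, and then the answer is $\gcd(k,2)$.

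(ii) If $n\ge q$, the function is injective. Let $n<q$ and suppose that it is invariant under $h\in I$, $h>1$. Let $b\le q/4$ be the largest element of $I$ with $n_b=0$. Since $n_h=n_1=0$, we have $h\le b$. Let $i$ be the least element of $I$ with $hi>b$. Then $i\le b$ and $hi\le b+2h\le3b<q$. So $n_{hi}>0=n_i$, a contradiction.
\end{proof}

Let $\OC_\lambda$ and $E_\lambda=E\otimes\Q_p$ be the completions of $\Z[\zeta_q]$ and $E$ at $\lambda=(1-\zeta_q)$. The rational Tate module $V=V_p(X)$ is an $E_\lambda$-vector space. Let $\Gamma\subset\Aut_{E_\lambda}(V)$ be the image of $\Gal(K)$. The algebra $D\otimes_EE_\lambda$ embeds in $\End_{E_\lambda}(V)$ \cite[\S19]{Mumford}, and the Galois action on $D$ is conjugation by $\Gamma$.

Let $\F_p[\RR_f]^0$ be the submodule of elements of degree zero in the permutation module $\F_p[\RR_f]$. Put $W=\F_p[\RR_f]^0$ if $q\nmid n$. If $q\mid n$, let $W$ be the quotient of $\F_p[\RR_f]^0$ by the line of constants. The next lemma is a form of results of Poonen and Schaefer \cite{PS}, Zarhin \cite{ZarhinM,ZarhinG} and Xue \cite{Xue}; we give a proof that covers all cases at once.

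\begin{lem}\label{lattice}
There is a $\Gamma$-stable $\OC_\lambda$-lattice $\Lambda\subset V$ such that the Galois module $\Lambda/\lambda\Lambda$ is dual to $W$.
\end{lem}

\begin{proof}
The branch locus $B$ of $C_{f,q}\to\PP^1$ is $\RR_f\cup\{\infty\}$ if $q\nmid n$, and $\RR_f$ otherwise. A faithful character of $\langle\delta_q\rangle$ defines a lisse $\OC_\lambda$-sheaf $\LL$ of rank one on $U=\PP^1\setminus B$, with $\LL/\lambda\LL=\F_p$. Write $H^i_c$ for the compactly supported cohomology of $U_{K_a}$. All local monodromies of $\LL$ are nontrivial, so $H^1_c(\LL)\otimes E_\lambda$ is an eigenspace of $\delta_q$ in the first cohomology of $C_{f,q}$. For a suitable choice of the character it is the dual of $V$.

The group $H^2_c(\LL)$ is the module of coinvariants twisted by $-1$. This is the trivial Galois module $\F_p$, because $\zeta\in K$. Multiplication by $1-\zeta_q$ on $\LL$ therefore gives an exact sequence
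$$0\to H^1_c(\LL)\xrightarrow{1-\zeta_q}H^1_c(\LL)\to H^1_c(\F_p)\to\F_p\to0.$$
Here $H^1_c(\F_p)$ is $\F_p[B]$ modulo constants, which is $\F_p[\RR_f]$ if $q\nmid n$. As $G$ is transitive, the last map is a multiple of the degree on $\F_p[\RR_f]$. So $H^1_c(\LL)$ is a lattice with reduction $W$, and we take its dual.
\end{proof}

Let $K'\subset K_a$ be an extension of $K$ and $N=\Gal(f/K')$. The commutant of $\Gal(K')$ in $\End(\Lambda)$ is saturated, so
\begin{equation}\label{bound}
\dim_ED^{\Gal(K')}\le\dim_{\F_p}\End_N(W).
\end{equation}
Suppose that $q\nmid n$ and that $N$ is transitive, and fix a root $\alpha$. By Frobenius reciprocity, $\End_N(W)\subset\Hom_N(W,\F_p[\RR_f])=\Hom_{N_\alpha}(W,\F_p)$. The elements $(\beta)-(\alpha)$, $\beta\neq\alpha$, form a basis of $W$ permuted by $N_\alpha$. Hence
\begin{equation}\label{rank}
\dim_{\F_p}\End_N(W)\le\#\{\text{orbits of $N_\alpha$ on }\RR_f\setminus\{\alpha\}\}.
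\end{equation}

For the rest of this section we assume that $q\nmid n$. Taking $N=G$ we get $D^{\Gal(K)}=E$. By Theorem \ref{structure} and Lemma \ref{mult},
\begin{equation}\label{tm}
\End^0(X)=D,\qquad tm\mid d(n,q).
\end{equation}
The integers $t,e,m$ depend only on this algebra. In studying them we may therefore replace $K$ by any algebraic extension over which $\Gal(f)$ remains doubly transitive.

Let $L$ be an algebraic closure of $E_\lambda$. Put $V_L=V\otimes_{E_\lambda}L$, $D_L=D\otimes_EL$ and $Z_L=Z\otimes_EL$. By Theorem \ref{structure}(i), $\Gamma$ permutes the $te$ simple factors of $D_L$ transitively. Thus
\begin{equation}\label{decomp}
V_L=\bigoplus_{i=1}^{te}A_i\otimes B_i,\quad D_L=\prod_{i=1}^{te}\End(A_i),\quad\dim A_i=m,\quad\dim B_i=m',
\end{equation}
where $temm'=n-1$.

\begin{rem}\label{lift}
The group $G$ acts faithfully on $W$, so $\Gamma$ maps onto $G$ with pro-$p$ kernel. By the Schur--Zassenhaus theorem, every subgroup of $G$ of order prime to $p$ lifts isomorphically to $\Gamma$. If $g\in\Gamma$ has finite order prime to $p$, its eigenvalues are determined by their reductions. Hence $\tr(g\mid V)=\fix(g)-1$, where $\fix(g)$ is the number of roots fixed by $g$.
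\end{rem}

\begin{lem}\label{center}
Suppose that $t=1$. Let $\Gal(K')$ be the kernel of $\Gal(K)\to\Gal(Z/E)$ and let $N=\Gal(f/K')$. Then $G/N\cong\Gal(Z/E)$ and $N\supset\Der(G)$.
\end{lem}

\begin{proof}
The group $G/N$ is a quotient of $\Gal(Z/E)$, which has order $e<n$. So $N$ is a nontrivial normal subgroup of $G$, and is therefore transitive. For distinct roots $\alpha,\beta$, inequalities \eqref{bound} and \eqref{rank} give
$$e\le(G_\alpha:N_\alpha G_{\alpha\beta})\le(G_\alpha:N_\alpha)=(G:N)\le e.$$
Hence $(G:N)=e$ and $G_{\alpha\beta}\subset N$. So an element outside $N$ fixes at most one root. On a coset of a transitive group the average number of fixed points is $1$. Consequently every element outside $N$ fixes exactly one root.
\end{proof}

The module $W$ may well be a tensor product; this happens for $\PSL_2(p^a)$ with $a>1$, by Steinberg's theorem. The next lemma will show that such a decomposition does not come from endomorphisms. A permutation of order $\nu$ is {\sl semiregular} if all its cycles have length $\nu$.

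\begin{lem}\label{semireg}
Suppose that $p\nmid n$, $t=e=1$ and $m>1$. If $G$ contains a semiregular element of order $\nu>1$, then
$$m\equiv\pm1\pmod\nu,\qquad\nu^2\le n.$$
\end{lem}

\begin{proof}
We have $V_L=A\otimes B$ and $D_L=\End(A)$. Since $\nu\mid n$, the element lifts to some $g\in\Gamma$ of order $\nu$. As $g$ normalizes $\End(A)$, we can write $g=g_A\otimes g_B$, and after rescaling $g_A^\nu=1$ and $g_B^\nu=1$. For $0<j<\nu$, Remark \ref{lift} gives
$$\tr(g_A^j)\,\tr(g_B^j)=-1.$$
So $\tr(g_A^j)$ is a unit of $\Z[\zeta_\nu]$, and $\tr(g_A^j)\tr(g_A^{-j})$ is a totally positive unit. The latter number is the trace of conjugation by $g^j$ on $D_L$. It lies in $E$, because this conjugation preserves the $E$-vector space $D$. Since $E\cap\Q(\zeta_\nu)=\Q$, we conclude that
$$\tr(g_A^j)\,\tr(g_A^{-j})=1\qquad(0<j<\nu).$$
Let $c_1,\dots,c_\nu$ be the multiplicities of the $\nu$th roots of unity as eigenvalues of $g_A$. The orthogonality relations give $\nu\sum c_i^2=m^2+\nu-1$, that is,
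$$\sum_{i<i'}(c_i-c_{i'})^2=\nu-1.$$
Let $u$ be the number of indices at which $c_i$ is maximal. Then $0<u<\nu$, and the left side is at least $u(\nu-u)\ge\nu-1$. So $u=1$ or $u=\nu-1$, and the remaining $c_i$ are one less than the maximum. Hence $m\equiv u\equiv\pm1\pmod\nu$.

By \eqref{tm}, $m<n-1$, so $m'>1$. As $mm'\equiv-1\pmod\nu$, one of $m,m'$ is congruent to $1$ and the other to $-1$. Thus $n-1=mm'\ge(\nu+1)(\nu-1)$.
\end{proof}

\begin{lem}\label{affine}
Suppose that $G=T\rtimes G_0$ is affine and $n$ is a power of a prime $\ell\ne p$.
\begin{itemize}
\item[(i)] The nontrivial characters of $T$ admit a $G$-invariant partition into $t$ blocks.
\item[(ii)] If $t=1$ and $m>1$, then $em=n-1$ and $e$ divides $\ell-1$.
\end{itemize}
\end{lem}

\begin{proof}
Identify $T$ with a Sylow $\ell$-subgroup of its preimage in $\Gamma$. By the Frattini argument its normalizer maps onto $G$. Enlarging $K$, we may assume that $T$ is normal in $\Gamma$. By Remark \ref{lift}, $V_L$ is the direct sum of $n-1$ lines, one for each nontrivial character of $T$. The group $G$ permutes these characters transitively, since it is transitive on the nontrivial elements of $T$.

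The orbits of $T$ on the $te$ simple factors of $D_L$ all have the same length. This length is a power of $\ell$ dividing $n-1$, so it is $1$. Hence $T$ commutes with $Z$, and each $\epsilon_jV_L$ is a sum of some of the lines. This proves (i).

Now let $t=1$ and $m>1$. The centralizer of $T$ in $\End(V_L)$ is the commutative algebra of diagonal matrices. So a noncommutative $\Gamma$-stable subalgebra of $\End(V_L)$ contains a nontrivial character of $T$, acting by conjugation. It then contains all $n$ characters, and its dimension exceeds $n-1=emm'$. Applied to $D_L$, this gives $m>m'$. If $m'>1$, the same argument applied to the commutant $\prod\End(B_i)$ of $D_L$ gives $m'>m$. Therefore $m'=1$, $em=n-1$, and the commutant of $D_L$ is $Z_L$.

We show next that $T\subset D$. The determinant of $T$ on a summand of \eqref{decomp} is a character fixed by a subgroup of index $e<n-1$ in $\Gamma$, so it is trivial. Let $v\in T$. It normalizes $D$ and centralizes $Z$. By the Skolem--Noether theorem, $v=uz$ with $u\in D^*$ and $z\in Z_L^*$. Taking reduced norms, we get $1=\Nrd(u)z^m$. Hence $v^m=u^m\Nrd(u)^{-1}\in D$, and $v\in D$ because $m$ is prime to $\ell$.

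Let $F\subset D$ be the $E$-span of $T$. Then $F\otimes_EL$ is the algebra of diagonal matrices, which contains $Z$. So $Z\subset F$. Being a quotient of $E[T]$, the $E$-algebra $F$ admits a homomorphism to $E(\zeta_\ell)$. Thus the field $Z$ embeds in $E(\zeta_\ell)$ over $E$, and $e\mid\ell-1$.
\end{proof}

\section{Doubly transitive Galois groups}
\label{proofm}

We use the classification of doubly transitive groups \cite[Sect. 7.7]{DM}, which rests on that of finite simple groups. If $G$ is not affine then its socle $S$ is simple non-abelian. Either $n=28$, $G=\PGaL_2(8)$ and $S=\PSL_2(8)$, or $S$ is itself doubly transitive and belongs to the following list.
\begin{itemize}
\item[(A)] $\mathbf A_n$, $n\ge5$.
\item[(B)] $\PSL_a(s)$, $n=(s^a-1)/(s-1)\ge5$.
\item[(C)] $\PSU_3(s)$ with $s\ge3$ or a simple Ree group ${}^2G_2(s)$, $n=s^3+1$; a simple Suzuki group $\mathrm{Sz}(s)$, $n=s^2+1$.
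\item[(D)] $\Sp_{2a}(2)$, $a\ge3$, acting on the $n=2^{a-1}(2^a+\varepsilon)$ quadratic forms of type $\varepsilon=\pm1$ that polarize to the symplectic form.
\item[(E)] $\PSL_2(11)$ ($n=11$), $\mathrm M_{11}$ ($n=12$), $\mathbf A_7$ ($n=15$), $\mathrm{HS}$ ($n=176$), $\mathrm{Co}_3$ ($n=276$), and $\mathrm M_n$ for $n=11,12,22,23,24$.
\end{itemize}

\begin{rem}\label{index}
By \cite[Table 4]{GMPS} and \cite{Atlas}, the least index of a proper subgroup of a group in this list is $n$, with the following exceptions. It is $2^{a-1}(2^a-1)$ for both actions in (D). It is $5,7,6,11$ for $\PSL_2(s)$ with $s=5,7,9,11$ respectively. It is $8$ for $\PSL_4(2)$, $50$ for $\PSU_3(5)$, $11$ for $\mathrm M_{11}$, $7$ for $\mathbf A_7$ and $100$ for $\mathrm{HS}$. In every case it exceeds $\max(2,(n-1)/3)$, and hence exceeds $d(n,q)$.
\end{rem}

\begin{lem}\label{simplecase}
Suppose that $p\nmid n$ and $G$ is one of the groups {\rm (A)--(E)}. Then $t=e=m=1$.
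\end{lem}

\begin{proof}
Let $\Gal(K')$ be the stabilizer of $\epsilon_1$. The index of $\Gal(f/K')$ in $G$ is at most $t\le d(n,q)$, so $\Gal(f/K')=G$ by Remark \ref{index}. Then $\epsilon_1\in D^{\Gal(K')}=E$, so $t=1$. Since $G$ is simple, $G=\Der(G)$, and $e=1$ by Lemma \ref{center}. Suppose that $m>1$. Recall that $m$ is a proper divisor of $n-1$. In each case we contradict Lemma \ref{semireg}.

(A) Take an $n$-cycle if $n$ is odd, and a product of two disjoint $(n/2)$-cycles if $n$ is even. Its order $\nu$ satisfies $\nu^2>n$.

(B) A Singer cycle of $\PGL_a(s)$ acts regularly. So $G$ contains a semiregular element of order $\nu=n/c$, where $c=\gcd(a,s-1)$. We have $c^2<n$: for $a=2$ because $c\le2$, and for $a\ge3$ because $c<s$. Thus $\nu^2>n$.

(C) Here $n-1=u^b$ with $u$ prime, $b\ge3$ and $u^b\ne8$. By Zsigmondy's theorem there is a prime $\nu$ modulo which $u$ has order $2b$. It divides $n$. It does not divide $(n-1)(s^2-1)$, which is a multiple of the order of a point stabilizer. So an element of order $\nu$ is semiregular. But $m=u^j$ with $0<j<b$, so $m^2\not\equiv1\pmod\nu$.

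(D) The subgroup $\SL_2(2^a)$ of $G$ contains a cyclic group of odd order $\nu=2^a+\varepsilon$ that acts freely on the nonzero vectors. It has a fixed point on the affine space of all quadratic forms with the given polarization, and acts freely on the other points. Since $\nu\mid n$, the fixed form is not among the $n$ forms of type $\varepsilon$. So a generator is semiregular, and $\nu^2>n$.

(E) If $n=12$ or $24$ then $n-1$ is prime, which is impossible. For $n=11$, $15$, $22$, $23$, $176$, $276$ take $\nu=11$, $5$, $11$, $23$, $11$, $23$ respectively. The prime $\nu$ divides $n$ and $\nu^2\nmid|G|$, so an element of order $\nu$ is semiregular. We have $\nu^2>n$ unless $n=176$. In that case $m\in\{5,7,25,35\}$, and none of these is $\pm1$ modulo $11$.
\end{proof}

In $\PSL_2(8)$ of degree $28$ a point stabilizer is dihedral of order $18$. Elements of order $2$, $3$, $7$ fix $4$, $1$, $0$ points respectively.

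\begin{lem}\label{ree}
Suppose that $n=28$, $q\nmid n$ and $G=\PGaL_2(8)$. Then $t=m=1$.
\end{lem}

\begin{proof}
By \eqref{tm} we may assume that $q=3$ and $tm\mid9$, or that $q=9$ and $tm\mid3$. Let $g\in\Gamma$ have order $7$. By Remark \ref{lift}, its fixed space in $V$ has dimension $3$. If $t>1$, then $g$ stabilizes at least two of the $E_\lambda$-spaces $\epsilon_jV$, whose dimension is $9$ or $3$. The seventh cyclotomic polynomial is irreducible over the residue field $\F_3$, hence over $E_\lambda$. So each of these two spaces contains a fixed subspace of dimension at least $3$, a contradiction. Thus $t=1$.

By Lemma \ref{center}, $e=1$ or $3$. If $e=1$, then $m=1$ by Lemma \ref{semireg} with $\nu=7$. Let $e=3$ and let $K'$ be as in Lemma \ref{center}. Then $\Gal(f/K')=\PSL_2(8)$ and $mm'=9$.

Suppose that $m=m'=3$. Lift the Borel subgroup $(\Z/2\Z)^3\rtimes\Z/7\Z$ to the image of $\Gal(K')$. It acts projectively on each $A_i$ and $B_i$. The group $\PGL_3(L)$ contains no copy of $(\Z/2\Z)^3$, for such a copy would lift to $\SL_3(L)$. As $(\Z/2\Z)^3$ is a minimal normal subgroup of the Borel subgroup, it lies in the kernel of all these projective actions. So an involution acts by $\pm1$ on each $9$-dimensional space $A_i\otimes B_i$. Its trace is then divisible by $9$, whereas it equals $4-1=3$.

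Suppose that $m=9$. Then $q=3$ and $X=J(C_{f,3})$. For every prime $\ell$, the module $V_\ell(X)$ is free of rank $9$ over $Z\otimes\Q_\ell$, so the commutant of $D$ on it is $Z\otimes\Q_\ell$. Each $\sigma\in\Gal(K')$ acts on $D$ as conjugation by some $u_\sigma\in D^*$, and therefore acts on $V_\ell(X)$ by an element of $u_\sigma(Z\otimes\Q_\ell)^*$. Hence a commutator $[\sigma,\sigma']$ acts on every $V_\ell(X)$ as $[u_\sigma,u_{\sigma'}]\in D$. This element preserves all Tate modules and their Weil pairings. It is thus an automorphism of the principally polarized jacobian, and it commutes with $\delta_3$. The group generated by these automorphisms maps onto the perfect group $\PSL_2(8)$, through its action on $\Lambda/\lambda\Lambda$. By the Torelli theorem its elements come, up to sign, from automorphisms of $C_{f,3}$ commuting with $\delta_3$. So modulo a central subgroup it is a finite subgroup of $\PGL_2(K_a)$. No such group maps onto $\PSL_2(8)$.
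\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that $t=m=1$. By \eqref{tm} we may assume that $d(n,q)>1$, and then $p\nmid n$. If $G$ is not affine, either Lemma \ref{ree} applies, or we enlarge $K$ so that $G$ becomes its socle and apply Lemma \ref{simplecase}.

Let $G$ be affine, with $n$ a power of $\ell$. Since $G$ is not $q$-split, Lemma \ref{affine}(i) and \eqref{tm} give $t=1$. Suppose that $m>1$. By Lemma \ref{affine}(ii), $\F_\ell^*$ has a subgroup of order $e$. Its orbits on the nontrivial characters of $T$ form a $G$-invariant partition into $(n-1)/e=m$ blocks. As $m\mid d(n,q)$, the group $G$ is $q$-split, a contradiction.

So $\End^0(X)=Z$ is a field and $X$ is absolutely simple. Lemma \ref{center} completes the proof of (i). If $G=\Der(G)$ then $\End^0(X)=E$, and $\End(X)=\Z[\zeta_q]$ because this order is maximal. Finally, $\Der(G)$ contains the socle of $G$ and the stabilizer of two roots. These generate $G$ when the socle is doubly transitive.
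\end{proof}

\section{Complements}
\label{compl}

We first treat odd $q$ dividing $n$. Call a function $\omega:\RR_f^3\to\F_p$ an {\sl alternating cocycle} if it is alternating and
\begin{equation}\label{cocycle}
\omega(\alpha_1,\alpha_2,\alpha_3)-\omega(\alpha_0,\alpha_2,\alpha_3)+\omega(\alpha_0,\alpha_1,\alpha_3)-\omega(\alpha_0,\alpha_1,\alpha_2)=0.
\end{equation}
Since $p$ is odd, an alternating function that is constant on triples of distinct roots is zero.

\begin{lem}\label{nococ}
Suppose that $q$ is odd and divides $n$, and that every $G$-invariant alternating cocycle is zero. Then $\End(X)=\Z[\zeta_q]$.
\end{lem}

\begin{proof}
Let $\psi$ be an invariant bilinear form on $\F_p[\RR_f]^0$. If $\psi$ is alternating, then $\psi((\beta)-(\alpha),(\gamma)-(\alpha))$ is an invariant alternating cocycle, so $\psi=0$. If $\psi$ is symmetric, it is determined by the common value of its quadratic form on the vectors $(\beta)-(\alpha)$. Since $W$ is a self-dual quotient of $\F_p[\RR_f]^0$, we get $\End_G(W)=\F_p$. By \eqref{bound}, Theorem \ref{structure} and Lemma \ref{mult}, $\End^0(X)=Z$ is a field and $\Gal(K)$ maps onto the Galois group $\Gal(Z/E)$, of order $e\le\dim V=n-2$.

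Let $\Gal(K')$ be the kernel of this map. As in Lemma \ref{center}, $\Gal(f/K')$ is transitive. An element $\sigma\notin\Gal(K')$ permutes the $e$ eigenspaces of $Z$ in $V\otimes_{E_\lambda}L$ and fixes none of them, so its trace is zero. By Lemma \ref{lattice}, $\fix(\sigma)\equiv2\pmod p$, and therefore $\fix(\sigma)\ge2$. But the average of $\fix$ on each coset of $\Gal(K')$ is $1$. Hence $K'=K$ and $e=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{divides}]
Assume that neither (a) nor (b) holds, and let $\omega$ be an invariant alternating cocycle. We show that $\omega=0$. If $G$ is not affine, we may assume that it is $\PGaL_2(8)$ or one of the groups (A)--(E).

{\sl Case 1: the orbits of $G_{\alpha\beta}$ on the other roots have distinct lengths.} An element interchanging $\alpha$ and $\beta$ then preserves each orbit, so it can be chosen to fix any given third root. Thus $\omega=-\omega=0$. This covers the alternating and Mathieu groups, which are triply transitive. It also covers the following groups, for which we list the lengths:
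\begin{gather*}
\PSL_a(s),\ a\ge3:\ s-1,\ n-s-1;\qquad\Sp_{2a}(2):\ 2^{2a-2},\ n-2-2^{2a-2};\\
\PSL_2(11),\ n=11:\ 3,6;\quad\mathbf A_7:\ 1,12;\quad\mathrm{HS}:\ 12,72,90;\quad\mathrm{Co}_3:\ 112,162.
\end{gather*}

{\sl Case 2: $G$ is $\PSL_2(s)$ with $n=s+1$, or is of type {\rm (C)}, or is $\PGaL_2(8)$.} Since $p$ is an odd divisor of $n$ and (b) fails, $p$ divides neither the order of a point stabilizer nor the order of the Schur multiplier of the socle \cite{Atlas}. Hence $H^2(G,\F_p)=0$, and the modules $\F_p[\RR_f^{j+1}]$, $j\ge0$, form a projective resolution of the trivial $G$-module. So $\omega$ is the coboundary of an invariant function on $\RR_f^2$. By double transitivity it is constant on triples of distinct roots.

{\sl Case 3: $G=T\rtimes G_0$ is affine.} Identify $\RR_f$ with the $\F_p$-space $T$. By Hering's classification \cite[Appendix 1]{Liebeck}, a transitive linear group in odd characteristic contains $\SL_a(s)$ with $a\ge3$ and $s^a=n$, or is solvable, or contains $-1$. In the first case any two $\F_s$-independent vectors can be interchanged. So $\omega$ vanishes on non-collinear triples, and then on all triples by \eqref{cocycle}.

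In the other two cases $G_0$ has a nontrivial abelian normal subgroup $H$. By irreducibility, $p\nmid|H|$ and $T^H=0$. The group cocycle $\omega(0,x,x+y)$ makes $\tilde T=\F_p\times T$ a central extension of $T$, on which $G_0$ acts through the second coordinate. Its commutator pairing is an invariant alternating form on $T$, so $\tilde T$ is abelian. Then $\tilde T=\tilde T^H\times[\tilde T,H]$ with $\tilde T^H=\F_p$, and the extension splits equivariantly. Thus $\omega(0,x,x+y)=\theta(x+y)-\theta(x)-\theta(y)$ for a $G_0$-invariant function $\theta$. Again $\omega$ is constant on triples of distinct roots.
\end{proof}

We turn to the examples. The first four come from Hecke correspondences, a well-known source of endomorphisms of jacobians (see Ellenberg \cite{Ellenberg}). The rational functions that we use all occur in the classification of Guralnick, M\"uller and Saxl \cite[Theorem 1.4]{GMS}.

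Let $K=\Q(\zeta_q)$ and $\phi=P/Q^q$, where $P,Q\in K[x]$ are coprime, $n=\deg P>q\deg Q$ and $p\nmid n$. Suppose that the arithmetic monodromy group $G$ of $\phi$ is doubly transitive, and let $M\subset G$ be the geometric monodromy group. By Hilbert's irreducibility theorem there is $b\in K$ such that $f=P-bQ^q$ is separable and $\Gal(f)=G$.

\begin{lem}\label{hecke}
\begin{itemize}
\item[(i)] If $M$ is not doubly transitive then $\End(J^{(f,q)})\ne\Z[\zeta_q]$.
\item[(ii)] If $M=\F_\ell^2\rtimes H$ with $\ell$ prime and $\ell+1\nmid|H|$, then $J^{(f,q)}$ is not absolutely simple.
\end{itemize}
\end{lem}

\begin{proof}
With $z=y/Q$, the curve $C_{f,q}$ becomes $z^q=\phi(x)-b$. So $z:C_{f,q}\to\PP^1$ is the pullback of $\phi$ under $z\mapsto z^q+b$. Its fiber over $0$ consists of the $n$ points $P_\alpha=(\alpha,0)$, $\alpha\in\RR_f$. The components of the curve $\phi(x)=\phi(x')$ form a basis of the ring $\End_M(\Z[\RR_f])$, and they pull back to correspondences of $C_{f,q}$ that commute with $\delta_q$. We obtain a ring homomorphism
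$$\End_M(\Z[\RR_f])\to\End(J^{(f,q)}).$$
The classes of the divisors $(q/p)\sum a_\alpha P_\alpha$ with $\sum a_\alpha=0$ form a subgroup of $J^{(f,q)}$ isomorphic to $W$ \cite[Sect. 4]{ZarhinM}. On it $\End_M(\Z[\RR_f])$ acts in the natural way, and $\Z[\zeta_q]$ acts by scalars.

A matrix that acts on $W$ as a scalar has all off-diagonal entries in any one row congruent modulo $p$. The adjacency matrix of an orbit of $M$ on pairs of distinct roots has this property only if $M$ is doubly transitive. This gives (i).

In (ii), $H$ is not transitive on the $\ell+1$ lines of the character group of $\F_\ell^2$. The projector onto the nontrivial characters in one orbit of lines lies in $\End_M(\Z[\RR_f])[1/\ell]$, and it acts on $W$ neither as $0$ nor as $1$. So $\End^0(J^{(f,q)})$ contains a nontrivial idempotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) Apply Lemma \ref{hecke}(i) to $\phi=x^n$.

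(b) By \cite[Theorem 1.4(c)(vi)]{GMS} there is $\phi\in\Q(x)$ of degree $28$ with $M=\PSL_2(8)$, with arithmetic monodromy group $\PGaL_2(8)$, and with three branch points whose inertia groups have orders $2,3,7$. As $(\PGaL_2(8):M)=3$, the arithmetic group is the same over $\Q(\zeta_3)$. The branch point of order $3$ is rational, and its fiber consists of one simple point and nine triple points. Moving the branch point and the simple point to $\infty$, we get $\phi=P/Q^3$ with $\deg Q=9$. Now apply Lemma \ref{hecke}(i) and Theorem \ref{main}(i).

(c) On the elliptic curve $\mathcal E:v^2=u^3+1$, the function $v$ is the quotient map by $\mu_3$. Define $\phi\in\Q(x)$ by $\phi\circ v=v\circ[\ell]$. It has degree $\ell^2$, a simple pole at $\infty$ and $(\ell^2-1)/3$ triple poles, so $\phi=P/Q^3$. We have $M=\mathcal E[\ell]\rtimes\mu_3$, and $G$ is generated by $M$ and the image of $\Gal(K)$ in $\Aut(\mathcal E[\ell])$. That image lies in $(\Z[\zeta_3]/\ell)^*=\F_{\ell^2}^*$. It is the whole group, because $\mathcal E$ has good supersingular reduction at $\ell$, so that inertia at $\ell$ acts through a cyclic group of order $\ell^2-1$ \cite[Sect. 1.11]{Serre}. Thus $G=\AGL_1(\ell^2)$.

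By Lemma \ref{hecke}(ii), $tm>1$. If $t=1$, then Lemma \ref{affine}(ii) gives $em=n-1$ and $e\mid\ell-1$. Since $m\mid(n-1)/3$ by \eqref{tm}, we get $3\mid\ell-1$, which is false. So $t>1$.

(d) Consider triples $(\sigma_1,\sigma_2,\sigma_3)$ of affine reflections of order $2$ of $\F_5^2$ that have no common fixed point and whose product has linear part $2$. Their linear parts satisfy $s_3=2s_2s_1$ and $(s_1s_2)^2=-1$. So in suitable affine coordinates $\sigma_1(x,y)=(x,-y)$ and $\sigma_2(x,y)=(y,x)$. The translation part of $\sigma_3$ is a nonzero vector of the $(-1)$-eigenline of $s_3$, and it can be rescaled. Hence such triples exist and form one conjugacy class under $\AGL_2(5)$. A triple generates $M=\F_5^2\rtimes H$, where $H$ has order $16$ and is the full preimage of a Klein four-group in $\PSL_2(5)$. The normalizer $H'$ of $H$ is the preimage of a subgroup $\mathbf S_4\subset\PGL_2(5)$, and $H'/H=\mathbf S_3$.

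Take the cover of $\PP^1$ of degree $25$ with branch cycles $\sigma_1,\sigma_2,\sigma_3$ at the three cube roots of $2$, and $(\sigma_1\sigma_2\sigma_3)^{-1}$ at $\infty$ (compare \cite[Theorem 1.4(c)(iii)]{GMS}). It has genus zero, since $3\cdot10+18=2\cdot25-2$. By the branch cycle argument \cite[Sect. 2.4]{GMS}, each of its conjugates over $K=\Q(\zeta_4)$ is described by a triple of the same kind, and so is isomorphic to it. The cover has no nontrivial automorphisms, so it descends to $K$. Its fiber over $\infty$ has one simple point and six points of multiplicity $4$. Hence it is given by a function $\phi=P/Q^4\in K(x)$.

By the branch cycle argument again, $G$ permutes the three distinct $M$-conjugacy classes of the $\sigma_j$ as $\Gal(K)$ permutes the cube roots of $2$, that is, as $\mathbf S_3$. So $G=\F_5^2\rtimes H'$. The group $\mathbf S_4$ is transitive on $\PP^1(\F_5)$, with cyclic stabilizers of order $4$, and these stabilizers generate it. It follows that $G$ is doubly transitive, and that $H'$ is generated by $s_1,s_2,s_3$ together with the stabilizers of nonzero vectors. Therefore $G=\Der(G)$. Lemma \ref{hecke}(ii) finishes the proof.

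(e) Here we use the classical dual Hesse arrangement, formed by the nine lines
$$(u^3-v^3)(v^3-w^3)(w^3-u^3)=0.$$
The Hessian group $G\subset\PGL_3(\Q(\zeta_3))$ permutes them as $\F_3^2\rtimes\SL_2(3)$. Let $K$ be the field of $G$-invariant rational functions on the dual plane over $\Q(\zeta_3)$. The generic line descends to a curve of genus zero over $K$, and its intersection with the arrangement descends to a divisor of degree $9$. As this degree is odd, the curve is $\PP^1_K$. The divisor is given by a polynomial $f$ with $\Gal(f)=G$. Over $K_a$ we have $f=f_1f_2f_3$, where the $f_j$ are coprime cubics with $f_1+f_2+f_3=0$. The functions $\xi=f_1/f_2$ and $\eta=y/f_2$ map the genus $7$ curve $C_{f,3}$ onto the elliptic curve $\eta^3=-\xi(\xi+1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCGR} R. A. Bailey, P. J. Cameron, M. Giudici, G. F. Royle, {\em Groups generated by derangements}. J. Algebra {\bf 572} (2021), 245--262.

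\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, Atlas of finite groups. Clarendon Press, Oxford, 1985.

\bibitem{DM} J. D. Dixon, B. Mortimer, Permutation groups. Springer, New York, 1996.

\bibitem{Ellenberg} J. S. Ellenberg, {\em Endomorphism algebras of Jacobians}. Adv. Math. {\bf 162} (2001), 243--271.

\bibitem{GMPS} S. Guest, J. Morris, C. E. Praeger, P. Spiga, {\em On the maximum orders of elements of finite almost simple groups and primitive permutation groups}. Trans. Amer. Math. Soc. {\bf 367} (2015), 7665--7694.

\bibitem{GMS} R. M. Guralnick, P. M\"uller, J. Saxl, {\em The rational function analogue of a question of Schur and exceptionality of permutation representations}. Mem. Amer. Math. Soc. {\bf 162} (2003), no. 773; arXiv:math/0201069.

\bibitem{Liebeck} M. W. Liebeck, {\em The affine permutation groups of rank three}. Proc. London Math. Soc. (3) {\bf 54} (1987), 477--516.

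\bibitem{Mumford} D. Mumford, Abelian varieties, second edition. Oxford University Press, 1974.

\bibitem{PS} B. Poonen, E. F. Schaefer, {\em Explicit descent for Jacobians of cyclic covers of the projective line}. J. reine angew. Math. {\bf 488} (1997), 141--188.

\bibitem{Serre} J.-P. Serre, {\em Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}. Invent. Math. {\bf 15} (1972), 259--331.

\bibitem{Xue} J. Xue, {\em Endomorphism algebras of Jacobians of certain superelliptic curves}. J. Number Theory {\bf 131} (2011), 332--342.

\bibitem{ZarhinCamb} Yu. G. Zarhin, {\em The endomorphism rings of jacobians of cyclic covers of the projective line}. Math. Proc. Cambridge Philos. Soc. {\bf 136} (2004), 257--267.

\bibitem{ZarhinM} Yu. G. Zarhin, {\em Endomorphism algebras of superelliptic jacobians}. In: Geometric methods in algebra and number theory, Progr. Math. {\bf 235}, Birkh\"auser, Boston, 2005, 339--362.

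\bibitem{ZarhinMZ} Yu. G. Zarhin, {\em Endomorphisms of superelliptic jacobians}. Math. Z. {\bf 261} (2009), 691--707, 709. We refer to the corrected version, arXiv:math/0605028.

\bibitem{ZarhinG} Yu. G. Zarhin, {\em Endomorphism algebras of abelian varieties with special reference to superelliptic jacobians}. arXiv:1706.00110.

\bibitem{ZarhinCS} Yu. G. Zarhin, {\em Superelliptic jacobians and central simple representations}. arXiv:2305.12022.

\end{thebibliography}

\end{document}
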